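\documentclass[12pt]{article}
\usepackage{amssymb}
\def\om{\omega}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\uu{{\mathcal U}}
\def\ff{{\mathcal F}}
\def\yy{{\mathcal Y}}
\def\zz{{\mathcal Z}}
\def\meager{{\mathcal M}}
\def\nul{{\mathcal N}}
\def\sq{\subseteq}
\def\sm{\setminus}
\def\bb{{\mathfrak b}}
\def\pp{{\mathfrak p}}
\def\cc{{\mathfrak c}}
\def\ee{{\mathfrak e}}
\def\eu{{\mathfrak e}_{ubd}}
\def\se{{\mathfrak s}{\mathfrak e}}
\def\cf{{\rm cf}}
\def\dom{{\rm dom}}
\def\non{{\rm non}}
\def\add{{\rm add}}
\def\sigc{{\bf \Sigma}^0_2}
\def\siga{{\bf \Sigma}^1_1}
\def\poset{{\mathbb P}}
\def\ba{{\mathbb B}}
\def\forces{\Vdash}
\def\res{{\upharpoonright}}
\def\bv#1{[\![#1]\!]}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
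\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par}

\begin{document}

\begin{center}
The possible values of the cardinal characteristics\\
for relative $\ga$-sets
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Abstract: Let $\pp(Y)$ be the least size of a subset of $Y$ that fails to be
a $\ga$-set relative to $Y$. Miller proved the consistency of
$\pp=\pp(\om^\om)<\pp(2^\om)$ and of $\pp<\pp(\om^\om)=\pp(2^\om)$.
We show that $\pp(2^\om)$ is the unbounded evasion number and that
$\pp(\om^\om)$ is the Specker--Eda number. Over a model of GCH we force
$\pp=\ka$, $\pp(\om^\om)=\la$ and $\pp(2^\om)=\mu$ whenever $\ka\leq\la$ are
regular uncountable cardinals and $\cf(\mu)\geq\la$. Thus the three cardinals
can be distinct, they can take any regular uncountable values in this order,
and $\pp(2^\om)$ can be singular. For regular values we also determine the
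possible sizes of the continuum. Whether $\cf(\pp(2^\om))<\pp(\om^\om)$ is
consistent is left open.
\end{quote}

We start with the definitions. A family $\uu$ of open subsets of a separable
metric space $Y$ is an $\om$-cover iff each finite subset of $Y$ lies inside
one member of $\uu$. A set $X\sq Y$ is a $\ga$-set relative to $Y$ iff from
every $\om$-cover of $Y$ one can select a sequence $(U_n:n<\om)$ with
$$\forall x\in X\;\forall^\infty n\;\; x\in U_n.$$
For $X=Y$ this is the $\ga$-property of Gerlits and Nagy \cite{gn}. The
relative notion comes from Babinkostova, Guido and Ko\v{c}inac \cite{bgk}.
Following Miller \cite{miller}, let $\pp(Y)$ be the least size of a subset of
$Y$ which is not a $\ga$-set relative to $Y$.

A family of subsets of a countable set has the FIP iff all its finite
subfamilies have infinite intersection. A pseudointersection of the family is
an infinite set almost contained in each of its members. For the standard
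cardinals $\pp$, $\bb$, $\non(\meager)$, etc., see Blass \cite{handbook}. We
use the facts that $\pp$ is regular and uncountable and that $2^\tau=\cc$ for
$\om\leq\tau<\pp$. By K\"onig's theorem the last fact gives $\cf(\cc)\geq\pp$.

Miller \cite{miller} proved that
$$\pp\leq\pp(\om^\om)\leq\pp(2^\om)\leq\cc \;\;\mbox{ and }\;\;
\pp(\om^\om)\leq\bb,$$
and that $\pp(Y)$ is one of $\pp(\om^\om)$, $\pp(2^\om)$ for every uncountable
analytic $Y$. He also showed (\cite{miller} Theorem 2) that $\pp(2^\om)$ is
the least size of a subfamily of a $\sigc$ free filter on $\om$ having no
pseudointersection, and that $\pp(\om^\om)$ is the corresponding number for
$\siga$ free filters. His main theorem gives one model of
$\pp=\pp(\om^\om)=\om_1<\pp(2^\om)=\om_2$ and another of
$\pp=\om_1<\pp(\om^\om)=\pp(2^\om)=\om_2$. He asked whether the three
cardinals can be distinct, and he recorded a question of Scheepers: is either
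of the two new cardinals a known one? We answer both questions.

It is convenient to replace filters by compact sets. The next lemma is
implicit in Miller's proof of his Theorem 2.

\begin{lemma}\label{compact}
$\pp(2^\om)$ is the least size of a family which has no pseudointersection
and is contained in a compact $K\sq P(\om)$ with the FIP.
\end{lemma}
\proof
Finite intersection is continuous, and the upward closure of a compact set is
compact. So a $\si$-compact family with the FIP generates, together with the
cofinite sets, a $\sigc$ free filter. Conversely, let $\ff=\bigcup_nC_n$ be a
free filter with each $C_n$ compact. Then
$$K=\{\om\}\cup\{y\cup n\;:\;n<\om,\;y\in C_n\}$$
is a compact subset of $\ff$, and every member of $\ff$ differs finitely from
a member of $K$.
\qed

\medskip
If $K$ is compact with the FIP and $m,k<\om$, then by compactness of $K^m$
there is an $l$ such that any $m$ members of $K$ have a common point in
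$[k,l)$. We will use this without comment.

Now we recall the evasion numbers of Blass \cite{blass} and Brendle
\cite{brendle}. Let $g\in\om^\om$ with $g(n)\geq2$ for all $n$. A predictor
for $\prod_ng(n)$ consists of an infinite $D\sq\om$ and functions
$\pi_n:\prod_{i<n}g(i)\to g(n)$ for $n\in D$. It predicts $f$ iff
$\pi_n(f\res n)=f(n)$ for all but finitely many $n\in D$. Let $\ee_g$ be the
least size of a subset of $\prod_ng(n)$ whose members are not all predicted by
a single predictor. The unbounded evasion number is $\eu=\min_g\ee_g$, and
$\ee$ is defined like $\ee_g$ with $\om^\om$ in place of $\prod_n g(n)$. The
Specker--Eda number $\se$ is the least size of a group $G\leq{\mathbb Z}^\om$
containing the unit vectors such that each homomorphism $G\to{\mathbb Z}$
vanishes on almost all of them. Brendle (\cite{brendle} Theorem C and 3.1)
proved
$$\min\{\bb,\eu\}\leq\ee\leq\eu\leq\non(\meager).$$
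By Brendle and Shelah (\cite{bs} Theorem B and its corollary),
$$\add(\nul)\leq\se=\min\{\bb,\ee\}\leq\add(\meager).$$

\begin{theorem}\label{ident}
\par (a) $\pp(2^\om)=\eu$.
\par (b) $\pp(\om^\om)=\min\{\bb,\pp(2^\om)\}=\se$.
\end{theorem}
\proof
(a) Let $K$ be compact with the FIP and let $X\sq K$ have size less than
$\eu$. Choose $0=k_0<k_1<\cdots$ so that any $2^{k_n}$ members of $K$ have a
common point in $I_n=[k_n,k_{n+1})$. The functions $n\mapsto x\cap I_n$, for
$x\in X$, lie in $\prod_nP(I_n)$, so one predictor $(\pi_n:n\in D)$ predicts
them all. The domain of $\pi_n$ has $2^{k_n}$ elements. Hence some
$i_n\in I_n$ belongs to every value of $\pi_n$ that has the form $y\cap I_n$
with $y\in K$. Then $\{i_n:n\in D\}$ is a pseudointersection of $X$. This
shows $\eu\leq\pp(2^\om)$.

For the reverse inequality fix $g$. Let $\Omega$ be the countable set of all
pairs $(n,\pi)$ with $\pi:\prod_{i<n}g(i)\to g(n)$, and for $f\in\prod_ng(n)$
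put
$$\Omega_f=\{(n,\pi)\in\Omega\;:\;\pi(f\res n)=f(n)\}.$$
The map $f\mapsto\Omega_f$ is continuous, so its range is compact. The range
has the FIP, because finitely many distinct functions have distinct
restrictions to $n$ for all large $n$. If $X\sq\prod_ng(n)$ and
$|X|<\pp(2^\om)$, then $\{\Omega_f:f\in X\}$ has a pseudointersection $E$.
Infinitely many $n$ occur in $E$. Choosing one pair from $E$ for each of them
gives a predictor which predicts every member of $X$.

\medskip\noindent
(b) Miller's inequalities give $\pp(\om^\om)\leq\min\{\bb,\pp(2^\om)\}$.
Suppose $X$ is a subset of a $\siga$ free filter $\ff$ and
$|X|<\min\{\bb,\pp(2^\om)\}$. The filter $\ff$ is a continuous image of
$\om^\om$, and any fewer than $\bb$ points of $\om^\om$ lie in a
$\si$-compact set. So $X$ lies in a $\si$-compact subset of $\ff$, hence in a
$\sigc$ free filter, and therefore $X$ has a pseudointersection. Finally
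$\min\{\bb,\eu\}=\min\{\bb,\ee\}=\se$ by the results just quoted.
\qed

\medskip
There is one more restriction on the values. Its proof uses partial slaloms,
as in \cite{bs} 2.4.

\begin{prop}\label{cofinality}
$\cf(\pp(2^\om))\geq\pp$.
\end{prop}
\proof
Suppose that the sets $B_n$ are finite and nonempty, $Y\sq\prod_nB_n$ has size
less than $\pp(2^\om)$, and $E\sq\om$ is infinite. Apply Lemma \ref{compact}
to the sets
$$\{(n,S)\;:\;n\in E,\;S\sq B_n,\;|S|\leq n,\;y(n)\in S\}
\;\;\;\;\;(y\in{\textstyle\prod_n}B_n).$$
We get an infinite $D\sq E$ and sets $S(n)\sq B_n$ of size at most $n$ such
that $\forall y\in Y\;\forall^\infty n\in D\;\;y(n)\in S(n)$. We say that $S$
captures $Y$ on $D$.

Let $K$ be compact with the FIP. It is enough to find a pseudointersection of
$X=\bigcup_{\al<\theta}X_\al\sq K$, given that $\theta<\pp$ and
$|X_\al|<\pp(2^\om)$ for each $\al$. Take disjoint finite intervals $I_n$ such
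that any $n^2$ members of $K$ have a common point in $I_n$, and let
$B_n=\{x\cap I_n:x\in K\}$. Since $\theta<\pp$, we can build a
$\sq^*$-decreasing sequence $(D_\al:\al\leq\theta)$ of infinite sets, and
$S_\al$ for $\al<\theta$, so that $S_\al$ captures the functions
$n\mapsto x\cap I_n$ $(x\in X_\al)$ on $D_\al$. Put $S_\al(n)=\emptyset$ for
$n\notin D_\al$. Some $T$ captures
$\{S_\al:\al<\theta\}\sq\prod_n[B_n]^{\leq n}$ on an infinite
$D\sq D_\theta$. For $n\in D$ the set $\bigcup T(n)$ consists of at most $n^2$
members of $B_n$, so they have a common point $i_n\in I_n$. The set
$\{i_n:n\in D\}$ is a pseudointersection of $X$.
\qed

\medskip
We come to the main theorem.

\begin{theorem}\label{main}
Assume GCH. Let $\ka\leq\la$ be regular uncountable cardinals, and let
$\mu\leq\nu$ be cardinals with $\cf(\mu)\geq\la$ and $\cf(\nu)\geq\ka$. If
$\mu$ is singular, assume also that $\cf(\nu)>\mu$. Then there is a cofinality
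preserving forcing extension in which
$$\pp=\ka,\;\;\;\;\pp(\om^\om)=\bb=\la,\;\;\;\;\pp(2^\om)=\mu,\;\;\;\;
\cc=\nu.$$
\end{theorem}

For example, the three cardinals can be $\om_1,\om_2,\om_3$, or
$\om_1,\om_2,\aleph_{\om_2}$. Together with the ZFC restrictions above, the
theorem gives two exact answers. The second one lists all the values that can
occur in Miller's configuration $\pp=\pp(\om^\om)$.

\begin{cor}
Assume GCH, and consider cofinality preserving extensions.
\par (a) For regular $\ka,\la,\mu$ and arbitrary $\nu$, some extension has
$$(\pp,\;\pp(\om^\om),\;\pp(2^\om),\;\cc)=(\ka,\la,\mu,\nu)$$
iff $\om_1\leq\ka\leq\la\leq\mu\leq\nu$ and $\cf(\nu)\geq\ka$.
\par (b) For arbitrary infinite $\ka$ and $\mu$, some extension has
$\pp=\pp(\om^\om)=\ka$ and $\pp(2^\om)=\mu$ iff $\ka$ is regular and
uncountable and $\cf(\mu)\geq\ka$.
\end{cor}

Through Theorem \ref{ident}, some known models give information about Miller's
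cardinals. Brendle \cite{brendle} separated $\ee$ from $\eu$. Cardona and
Mej\'{\i}a (\cite{cm} Theorem 5.15, see also \cite{cmr}) force
$\add(\nul)=\bb=\la$ and ${\rm minLc}=\non(\meager)=\mu$ for regular
uncountable $\la\leq\mu$. Here minLc is the least size of a bounded subset of
$\om^\om$ which cannot be captured on all of $\om$, and so
${\rm minLc}\leq\pp(2^\om)$ by the last step of the proof of Proposition
\ref{cofinality}. Hence $\pp(\om^\om)=\la$ and $\pp(2^\om)=\mu$ in their
model. Theorem \ref{main} also controls $\pp$, allows $\cf(\cc)<\la$, and,
most importantly, allows $\mu$ to be singular. We know of no earlier model in
which $\eu$ is singular.

The proof borrows three ideas. Sorting the iterands by size, so that each real
depends essentially only on iterands of size bounded below $\mu$, is the plan
of Dow and Shelah's model \cite{ds} with a singular splitting number. Guessing
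the stems of a condition in advance, and closing the iterands under
corresponding limit operations, comes from the ultrafilter limits of
Goldstern, Mej\'{\i}a and Shelah \cite{gms}. Keeping $\pp$ small by making
$2^\ka$ large is the argument of \cite{miller}. In place of a matrix of
complete subforcings we use endomorphisms of a single Boolean algebra.

\bigskip\noindent Proof of Theorem \ref{main}\par\noindent
First add $\nu^+$ subsets of $\ka$ with conditions of size less than $\ka$,
and then add $\nu$ Cohen reals. Call the resulting model $V$. Cofinalities are
preserved, and in $V$
$$2^\om=\nu^{<\ka}=\nu<2^\ka.$$
The first forcing is $\ka$-closed and $\ka^+$-cc, and the second is ccc. So
every infinite set of ordinals in $V$ is covered by a set of the same size
from the GCH model. If $\mu$ is singular then $\nu^\mu=\nu$ held in that
model. Therefore in $V$:
\begin{quote}
$(*)$ if $\mu$ is singular, then $[\nu]^{<\la}$ and $[\nu]^{<\mu}$ have
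cofinal subfamilies of size $\nu$.
\end{quote}

From now on we work in $V$. Let $\rho=\mu$ if $\mu$ is regular and
$\rho=\mu^+$ otherwise. The iteration will have length $\delta=\nu\cdot\rho$
(ordinal product), that is, it consists of $\rho$ blocks of length $\nu$.
Since $|\delta|=2^\om$, the Hewitt--Marczewski--Pondiczery theorem gives a
countable set $\Sigma$ of functions $\si:\delta\to[\om]^{<\om}$ such that
every finite partial function from $\delta$ to $[\om]^{<\om}$ extends to a
member of $\Sigma$.

Let $J=\la\times\cf(\mu)$, ordered coordinatewise. Every subset of $J$ of size
less than $\la$ has an upper bound. If $\mu$ is singular, fix an increasing
sequence $(\chi_\al:\al<\cf(\mu))$ of regular cardinals with supremum $\mu$
and $\chi_0>\cf(\mu)$. Write $\chi_j=\chi_\al$ when $j=(\be,\al)\in J$.

By recursion on $\xi<\delta$ we will choose a set $A_\xi$ of at most $\nu$
many $\poset_\xi$-names for subsets of $\om$, and a rank $r(\xi)\in J$. The
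posets $\poset_\xi$ form the finite support iteration of the Mathias forcings
for the families $A_\xi$:

\begin{enumerate}
\item $p\in\poset_\xi$ iff $p$ is a finite function, $\dom(p)\sq\xi$, and
$p(\eta)=(s^p_\eta,F^p_\eta)$, where the stem $s^p_\eta$ is a finite subset of
$\om$ and $F^p_\eta$ is a finite subset of $A_\eta$.
\item $q$ extends $p$ iff $\dom(q)\supseteq\dom(p)$ and, for every
$\eta\in\dom(p)$, the stem $s^q_\eta$ end-extends $s^p_\eta$,
$F^q_\eta\supseteq F^p_\eta$, and
$q\res\eta\forces s^q_\eta\sm s^p_\eta\sq\dot x$ for all $\dot x\in F^p_\eta$.
\end{enumerate}

Conditions with the same stems on their common domain are compatible, so
$\poset_\xi$ is ccc. Let $a_\xi$ be the union of the stems at coordinate $\xi$
of the conditions in the generic filter. If $A_\xi$ is forced to have the FIP,
then by density $a_\xi$ is a pseudointersection of it.

Let $\ba_\xi$ be the Boolean completion of $\poset_\xi$. We regard $\ba_\eta$
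as a complete subalgebra of $\ba_\xi$ for $\eta<\xi$, and we identify a
condition with its image in $\ba_\xi$. Write $[\xi,s,F]$ for the condition
with domain $\{\xi\}$ and value $(s,F)$. By the definition of the order,
$$p=\bigwedge_{\eta\in\dom(p)}[\eta,s^p_\eta,F^p_\eta].$$
A name $\dot x$ for a subset of a countable set is identified with the
function $n\mapsto\bv{n\in\dot x}$. Functions in $\om^\om$ are coded by their
graphs, and a closed set $K\sq P(\om)$ is coded by
$$T(K)=\{(n,y\cap n)\;:\;n<\om,\;y\in K\}.$$
We have $|\ba_\xi|\leq\nu$, and there are at most $\nu$ names of these kinds.

An endomorphism $h$ of $\ba_\xi$ is required to preserve only the finite
Boolean operations. It acts on names by $h(\dot x)=h\circ\dot x$, and on sets
of names pointwise. Along with the iteration we construct, for every $j\in J$
and $\si\in\Sigma$, an increasing sequence of endomorphisms $h^{j,\si}_\xi$ of
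$\ba_\xi$, for $\xi\leq\delta$. Since they extend one another, we drop the
subscript. The requirements at coordinate $\xi$ are as follows, for all $j$
and $\si$, with $h=h^{j,\si}$:

\begin{enumerate}
\item[(i)] $A_\xi$ is forced to have the FIP, and if $\mu$ is singular then
$|A_\xi|<\chi_{r(\xi)}$.
\item[(ii)] If $r(\xi)\leq j$, then $h(A_\xi)\sq A_\xi$.
\item[(iii)] If $r(\xi)\leq j$, then $h([\xi,s,F])\geq[\xi,s,h(F)]$ for all
$s$ and $F$.
\item[(iv)] If $r(\xi)\not\leq j$, then $h([\xi,\si(\xi),F])=1$ for all $F$.
\end{enumerate}

So $h^{j,\si}$ keeps the coordinates of rank at most $j$, and it freezes every
other coordinate $\xi$ at the stem $\si(\xi)$. To continue the endomorphisms
we use a form of Sikorski's extension theorem.

\begin{lemma}\label{sikorski}
Let $\ba$ be a complete Boolean algebra, $C$ a subalgebra, $h:C\to\ba$ a
homomorphism, and $R\sq\ba\times\ba$. Suppose that for every $c\in C$ and
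finitely many $(b_i,b_i')\in R$,
$$h(c)\wedge\bigwedge_ib_i'\neq0\;\;\mbox{ implies }\;\;
c\wedge\bigwedge_ib_i\neq0.$$
Then $h$ extends to an endomorphism $h'$ of $\ba$ such that $h'(b)\geq b'$ for
all $(b,b')\in R$.
\end{lemma}
\proof
If $G$ is generic for $\ba$, then by hypothesis every finite subset of
$$\{c\in C:h(c)\in G\}\cup\{b:\exists b'\in G\;\;(b,b')\in R\}$$
has a nonzero meet. Let $\dot U$ name an ultrafilter on the ground model
algebra $\ba$ which contains this set, and put $h'(b)=\bv{\check b\in\dot U}$.
Then $h'$ is an endomorphism, and $h'(b)\geq b'$ for $(b,b')\in R$. For
$c\in C$ we have $h'(c)\geq h(c)$ and $h'(-c)\geq h(-c)$, so $h'(c)=h(c)$.
\qed

\begin{lemma}\label{continue}
The endomorphisms can be extended to $\ba_\xi$ when $\xi$ is a limit. If
$A_\xi$ and $r(\xi)$ satisfy (ii), they can be extended from $\ba_\xi$ to
$\ba_{\xi+1}$ so that (iii) and (iv) hold.
\end{lemma}
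\proof
At a limit apply Lemma \ref{sikorski} with $C=\bigcup_{\eta<\xi}\ba_\eta$ and
$R=\emptyset$. At a successor fix $h=h^{j,\si}$ and apply it with
$C=\ba_\xi$.

If $r(\xi)\not\leq j$, let $R$ consist of the pairs $([\xi,\si(\xi),F],1)$.
Suppose $h(c)\neq0$. Then there is a $p\in\poset_\xi$ below $c$. For any
finitely many $F_i$, the condition $p\cup[\xi,\si(\xi),\bigcup_iF_i]$ lies
below $c$ and below every $[\xi,\si(\xi),F_i]$.

If $r(\xi)\leq j$, let $R$ consist of the pairs $([\xi,s,F],[\xi,s,h(F)])$.
The second entries are conditions by (ii). Suppose that
$h(c)\wedge\bigwedge_i[\xi,s_i,h(F_i)]\neq0$, with at least one index $i$.
Take $q\in\poset_{\xi+1}$ which lies below $h(c)$ and extends each
$[\xi,s_i,h(F_i)]$. Put $s=s^q_\xi$ and
$$d=c\wedge\bigwedge\{\bv{n\in\dot x}\;:\;\dot x\in F_i\mbox{ and }
n\in s\sm s_i\mbox{ for some }i\}.$$
This is a finite meet in $\ba_\xi$. We have $q\res\xi\leq h(c)$, and
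$q\res\xi\leq\bv{n\in h(\dot x)}=h(\bv{n\in\dot x})$ for each of the other
terms. Hence $q\res\xi\leq h(d)$, and so $d\neq0$. Take $p\in\poset_\xi$ below
$d$. Then $p\cup[\xi,s,\bigcup_iF_i]$ lies below $c$ and extends every
$[\xi,s_i,F_i]$.
\qed

\medskip
Say that $\si$ follows $p$ iff $\si(\eta)=s^p_\eta$ for all $\eta\in\dom(p)$.
Every condition is followed by some $\si\in\Sigma$. Let $p^{j,\si}$ be the
condition with domain $\{\eta\in\dom(p):r(\eta)\leq j\}$ and values
$(s^p_\eta,h^{j,\si}(F^p_\eta))$. Say that an element of $\ba_\xi$, or a name,
is fixed above $j$ iff it is fixed by $h^{j',\si}$ for all $j'\geq j$ and all
$\si\in\Sigma$.

\begin{lemma}\label{fixed}
Suppose the construction has been carried out up to $\ba_\xi$. Let
$h=h^{j,\si}$, $p\in\poset_\xi$ and $b\in\ba_\xi$.
\par (a) If $\si$ follows $p$, or if all coordinates of $p$ have rank at most
$j$, then $h(p)\geq p^{j,\si}$.
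\par (b) Suppose there is a predense set of conditions $q$, each satisfying
$h(q)\geq q$ and either $q\leq b$ or $q\leq-b$. Then $h(b)=b$.
\par (c) Every element of $\ba_\xi$ is fixed above some member of $J$. Hence
any fewer than $\la$ names are fixed above a single member of $J$.
\end{lemma}
\proof
(a) Write $p$ as the meet of its coordinates and apply (iii) and (iv).

\medskip\noindent
(b) The element $b$ is the supremum of those $q$ in the predense set which lie
below $b$, and $h(b)\geq h(q)\geq q$ for each of them. So $h(b)\geq b$. In the
same way $h(-b)\geq-b$.

\medskip\noindent
(c) Use induction on $\xi$. Take a countable maximal antichain of conditions
deciding $b$. These conditions mention only countably many coordinates and
names, and each such name has countably many values, lying in some $\ba_\eta$
with $\eta<\xi$. So there is a $j_0$ which bounds the ranks of these
coordinates and above which all these names are fixed. If $j'\geq j_0$ and $q$
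is in the antichain, then $q^{j',\si'}=q$ for every $\si'\in\Sigma$. By (a)
and (b), $b$ is fixed above $j_0$. The last sentence holds because $\la$ is
uncountable and subsets of $J$ of size less than $\la$ are bounded.
\qed

\medskip
Next we choose the $A_\xi$ and $r(\xi)$. In the first block, $\xi<\nu$, let
$A_\xi$ consist of the canonical names for the sets $\om\sm n$, $n<\om$, and
assign ranks so that every $j\in J$ is used $\nu$ times. These names take only
the values $0$ and $1$, so (i) and (ii) hold. Note that
$$[\xi,s,\{\om\sm n\}]\forces a_\xi\cap n=s\cap n.$$

Suppose a later block begins at $\eta$. Choose a family $\yy_\eta$ of sets of
$\poset_\eta$-names for nondecreasing functions in $\om^\om$, and a family
$\zz_\eta$ of sets of $\poset_\eta$-names for subsets of $\om$, as follows.
\begin{itemize}
\item If $\mu$ is regular, $\yy_\eta$ has one member for each $j\in J$, namely
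the set of all names for nondecreasing functions that are fixed above $j$. The
only member of $\zz_\eta$ is the set of all names for subsets of $\om$.
\item If $\mu$ is singular, use $(*)$ to choose $\yy_\eta$ cofinal among the
sets of fewer than $\la$ names of the first kind, and $\zz_\eta$ cofinal among
the sets of fewer than $\mu$ names of the second kind, both of size at most
$\nu$.
\end{itemize}
In both cases Lemma \ref{fixed}(c) shows that any fewer than $\la$ names of
the first kind lie in one member of $\yy_\eta$, and that the names in any one
member of $\yy_\eta$ are fixed above a single $j$. Also, any fewer than $\mu$
names of the second kind lie in one member of $\zz_\eta$.

There are at most $\nu$ tasks of the following three types. We assign one task
to each coordinate $\xi$ of the block, using every task at least once.

\medskip\noindent
Type 1. A set $Y$ of fewer than $\ka$ many $\poset_\eta$-names for subsets of
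$\om$, which is forced to have the FIP. Let $A_\xi=Y$, and take $r(\xi)$ so
that all its members are fixed above $r(\xi)$.

\medskip\noindent
Type 2. A set $Y\in\yy_\eta$. Identify $\om\times\om$ with $\om$, and let
$A_\xi$ consist of the names for the sets
$$\{(n,m)\;:\;n\geq k,\;m\geq\dot f(n)\}\;\;\;\;\;(k<\om,\;\dot f\in Y).$$
This family is forced to have the FIP. Take $r(\xi)$ so that all members of
$Y$ are fixed above $r(\xi)$. Then so are all members of $A_\xi$, because
their values are finite joins of values of members of $Y$.

\medskip\noindent
Type 3. A set $Z\in\zz_\eta$, together with a $\poset_\eta$-name $\dot K$ for
a compact family which has the FIP and contains $\om$. (These properties of
$K$ are arithmetical in $T(K)$, hence absolute.) Take $r(\xi)$ so that the
name $T(\dot K)$ is fixed above $r(\xi)$. For $\dot z\in Z$ let $\dot z'$ name
the set which is $\dot z$ if $\dot z\in\dot K$ and is $\om$ otherwise. Let
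$A_\xi$ be the closure of $\{\dot z':\dot z\in Z\}$ under all $h^{j,\si}$ with
$j\geq r(\xi)$.

We check that every member of this $A_\xi$ is forced to belong to $\dot K$, so
that $A_\xi$ is forced to have the FIP. Suppose $\forces\dot x\in\dot K$, and
let $h=h^{j,\si}$ with $j\geq r(\xi)$. For $t\sq n<\om$, the value
$\bv{\dot x\cap n=t}$ is a finite Boolean combination of values of $\dot x$.
Therefore
$$\bv{h(\dot x)\cap n=t}=h(\bv{\dot x\cap n=t})\leq
h(\bv{(n,t)\in T(\dot K)})=\bv{(n,t)\in T(\dot K)}.$$
Since $\dot K$ is closed, $\forces h(\dot x)\in\dot K$.

\medskip
Requirement (ii) holds for all three types. If $\mu$ is singular, then
$|A_\xi|$ has a bound below $\mu$ which does not depend on the choice of
$r(\xi)$; for Type 3 it is $|Z|+|J|$. So we may take $r(\xi)$ large enough
that $|A_\xi|<\chi_{r(\xi)}$, and (i) holds as well. By Lemma \ref{continue}
the construction can be completed. Let $G$ be $\poset_\delta$-generic over
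$V$.

\begin{lemma}\label{lower}
In $V[G]$ we have $\cc=\nu$, $\pp=\ka$, $\bb\geq\la$ and
$\pp(2^\om)\geq\mu$.
\end{lemma}
\proof
There are only $\nu$ names for reals, so $\cc=\nu<2^\ka$. This implies
$\pp\leq\ka$.

Since $\cf(\delta)=\rho\geq\mu$ and the forcing is ccc, any fewer than $\mu$
names for reals are $\poset_\eta$-names for some $\eta>0$ at which a block
begins. By modifying the names where necessary, we may assume that the
properties required in a task are forced by the trivial condition. So the
tasks of Type 1 give a pseudointersection to every family of size less than
$\ka$ with the FIP. Adding $\om$ to a compact family with the FIP does no
harm, so the tasks of Type 3 and Lemma \ref{compact} give
$\pp(2^\om)\geq\mu$.

Any fewer than $\la$ nondecreasing functions are handled together at some
coordinate $\xi$ of Type 2. For each $k$ choose $(n,m)\in a_\xi$ with
$n\geq k$, and put $g(k)=m$. If $f$ is one of the given functions, then for
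almost all $k$ the chosen pair satisfies $f(k)\leq f(n)\leq m=g(k)$. So
$\bb\geq\la$.
\qed

\medskip
The two upper bounds are the reason for the endomorphisms.

\begin{lemma}\label{bsmall}
In $V[G]$ we have $\bb\leq\la$.
\end{lemma}
\proof
For $\be<\la$ pick $\xi_\be<\nu$ of rank $(\be,0)$, and let
$f_\be(n)=\min(a_{\xi_\be}\sm n)$. We show that these $\la$ functions are
unbounded. Let $\dot g$ name an element of $\om^\om$, and take $j$ above which
$\dot g$ is fixed. Choose $\be$ with $(\be,0)\not\leq j$, and put
$\xi=\xi_\be$. Suppose for a contradiction that for some $p$ and $n$
$$p\forces\forall m\geq n\;\;f_\be(m)<\dot g(m).$$
Let $\si$ follow $p$, let $h=h^{j,\si}$, and take $m\geq n$ with
$\si(\xi)\sq m$. The condition $[\xi,\si(\xi),\{\om\sm k\}]$ forces that
$a_\xi$ has no element in $[m,k)$. So for every $k$
$$p\wedge\bv{\dot g(m)=k}\wedge[\xi,\si(\xi),\{\om\sm k\}]=0.$$
Apply $h$. The second term is fixed, and the third goes to $1$ by (iv). Thus
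$h(p)\wedge\bv{\dot g(m)=k}=0$ for every $k$, and so $h(p)=0$. But
$h(p)\geq p^{j,\si}>0$ by Lemma \ref{fixed}(a).
\qed

\begin{lemma}\label{psmall}
In $V[G]$ we have $\pp(2^\om)\leq\mu$.
\end{lemma}
\proof
Since $\pp(2^\om)=\eu\leq\non(\meager)$, it suffices to find a nonmeager
subset of $P(\om)$ of size at most $\mu$. If $\mu$ is regular this is routine.
Each block after the first contains the Type 1 task with $Y=\emptyset$, which
adds a Cohen real over the preceding model. One such real from each of these
$\mu$ blocks gives a nonmeager set.

Assume $\mu$ is singular. For $j\in J$ let $W_j$ be a set of $\chi_j$
coordinates $\xi<\nu$ of rank $j$, and let $W=\bigcup_jW_j$. Then $|W|=\mu$.
Suppose that the $\dot C_k$, $k<\om$, are names for closed nowhere dense sets,
and that some condition forces
$$\{a_\xi:\xi\in W\}\sq\bigcup_k\dot C_k.$$
Take $j$ above which all the names $T(\dot C_k)$ are fixed. For each
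$\xi\in W_j$ choose $k_\xi<\om$ and a condition $p_\xi$ with
$\xi\in\dom(p_\xi)$ and $p_\xi\forces a_\xi\in\dot C_{k_\xi}$. Let $\si_\xi$
follow $p_\xi$, and put $q_\xi=(p_\xi)^{j,\si_\xi}$. Note that
$\xi\in\dom(q_\xi)$.

\bigskip\noindent
Claim. $q_\xi\forces a_\xi\in\dot C_{k_\xi}$.

proof: Let $h=h^{j,\si_\xi}$ and $t\sq n<\om$. The conditions
$[\xi,s,\{\om\sm n\}]$, for finite $s\sq\om$, form a predense set and decide
$a_\xi\cap n$. Since $r(\xi)=j$, requirement (iii) shows that each of them lies
below its own image under $h$. By Lemma \ref{fixed}(b), $h$ fixes
$\bv{a_\xi\cap n=t}$. Now apply $h$ to
$$p_\xi\wedge\bv{a_\xi\cap n=t}\leq\bv{(n,t)\in T(\dot C_{k_\xi})}.$$
Both Boolean values are fixed and $h(p_\xi)\geq q_\xi$, so the same inequality
holds with $q_\xi$ in place of $p_\xi$. As $\dot C_{k_\xi}$ is closed, the
Claim follows.

\bigskip
Every coordinate $\eta$ of $q_\xi$ has rank at most $j$, and so
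$|A_\eta|<\chi_j$ by (i). The cardinal $\chi_j$ is regular and uncountable.
By the $\Delta$-system lemma there is therefore an infinite $W'\sq W_j$ such
that for $\xi\in W'$:
\begin{itemize}
\item the sets $\dom(q_\xi)$ form a $\Delta$-system with root $\Delta$, and
$\xi\notin\Delta$;
\item $q_\xi\res\Delta=q$, $\;k_\xi=k$ and $q_\xi(\xi)=(s,F)$, where $q$, $k$,
$s$ and $F$ do not depend on $\xi$.
\end{itemize}
Take $l$ such that $s\sq l$ and every set in $F$ contains $\om\sm l$. Because
$\dot C_k$ is nowhere dense, there are $n\geq l$, $t\sq[l,n)$, and an
extension $q'$ of $q$ with
$$q'\forces(n,s\cup t)\notin T(\dot C_k).$$
Choose $\xi\in W'$ for which $\dom(q_\xi)\sm\Delta$ is disjoint from
$\dom(q')$. Let $q''$ be the union of $q'$ and
$q_\xi\res(\dom(q_\xi)\sm\Delta)$, with the value at $\xi$ changed to
$(s\cup t,F\cup\{\om\sm n\})$. Then $q''$ extends both $q'$ and $q_\xi$, and
it forces $a_\xi\cap n=s\cup t$. So it forces $a_\xi\notin\dot C_k$,
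contradicting the Claim.
\qed

\medskip
By Lemmas \ref{lower}, \ref{bsmall} and \ref{psmall}, $V[G]$ satisfies
$\pp=\ka$, $\bb=\la$, $\pp(2^\om)=\mu$ and $\cc=\nu$. Theorem \ref{ident}(b)
gives $\pp(\om^\om)=\min\{\la,\mu\}=\la$. This completes the proof of Theorem
\ref{main}.
\qed

\medskip
Proposition \ref{cofinality} shows that $\cf(\mu)\geq\ka$ is necessary, while
Theorem \ref{main} assumes $\cf(\mu)\geq\la$. We have not been able to close
this gap.

\begin{question}\label{gap}
Is it consistent that $\cf(\pp(2^\om))<\pp(\om^\om)$?
\end{question}

If the answer is no, then Theorem \ref{main} realizes every possible triple
$(\pp,\pp(\om^\om),\pp(2^\om))$. It does realize every triple that occurs with
$\pp(2^\om)=\non(\meager)$, an equality which holds in all of our models.
Indeed, under this equality $\pp(\om^\om)=\bb$ is regular, and
$$\pp(\om^\om)=\se\leq\add(\meager)\leq\cf(\non(\meager))=\cf(\pp(2^\om)).$$
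So a positive answer would need a model in which every set of size
$\pp(2^\om)$ is meager, and no argument like that of Lemma \ref{psmall} could
give the upper bound there.

For singular $\mu$ we also assumed $\cf(\nu)>\mu$, which was used only to
obtain $(*)$. We do not know to what extent this assumption is needed.

\begin{question}
Is it consistent that $\cc$ is singular and $\pp(2^\om)=\cc$?
\end{question}

\end{document}
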